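# The Light Higgs Mass of the Minimal Supersymmetric Model in Terms of the Physical Top-Squark Masses

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the Minimal Supersymmetric Model (MSSM), the mass of the light Higgs boson is sensitive to top-squark mixing. For nearly degenerate soft masses, the mixing parameter can be read off from the squark pole masses. This relation contains large logarithms that the usual renormalization group treatment does not sum. They are shown here to follow from the running of one marginal coupling in a theory of static squarks. Its two-loop β-function and its one-loop matching conditions are derived, and the flow is solved by quadrature. The resulting formula for the Higgs mass in terms of pole masses is complete at next-to-leading logarithmic order, and at next-to-next-to-leading order in the strong and top Yukawa couplings.

## 1. Introduction

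Supersymmetry ties the Higgs self-coupling to the gauge couplings, so the MSSM predicts the light Higgs mass $m_h$. The prediction is dominated by loops of top quarks and top squarks. When the squark mass $M$ is well above $m_t$, these loops generate powers of $L=\ln(M/m_t)$, which must be summed. Early treatments summed the leading logarithms (LL) and reproduced the result by a suitable choice of scale for the running top mass [1,2].

Present calculations [3] evolve the Standard Model coupling $\lambda$ down from the boundary value

$$
\lambda(M)=\tfrac14(g^2+g'^2)\cos^22\beta+6\kappa y^4\left(x^2-\tfrac1{12}x^4\right)+\cdots,\qquad \kappa\equiv\frac1{16\pi^2}. \tag{1}
$$

Here the potential is $\frac12\lambda(H^\dagger H)^2$, $y$ is the Standard Model top Yukawa coupling, and $x=X_t/M$ with $X_t=A_t-\mu\cot\beta$. This program is complete at next-to-leading logarithmic order (NLL). It reaches NNLL when electroweak gauge couplings are neglected in the highest-order terms (the gaugeless limit) [4,5], and N³LL for the leading QCD terms [6].

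These accuracies refer to the running $\overline{\rm DR}$ parameter $X_t$, which is not an observable. For equal soft masses, the measurable quantity is the splitting of the two top-squark pole masses. Trading $X_t$ for this splitting introduces further logarithms, which have not been summed [9,10]. The prediction for $m_h$ in terms of physical masses has therefore been incomplete already at NLL. In this paper I complete it through NNLL.

Sections 2 and 3 introduce the effective theory and its tree-level spectrum. Section 4 derives the radiative corrections. Section 5 gives the renormalization group (RG) improved Higgs mass, and section 6 discusses its implications. The one-loop self-energies and the RG equations are collected in the appendices.

## 2. The Static Top-Squark Theory

I make the following assumptions.

- All parameters are real, and the bottom Yukawa coupling is neglected.
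- The superpartner masses and $m_A$ are of order $M\gg m_t$.
- The soft masses satisfy $|M_Q-M_U|\lesssim m_t$. This includes the case $M_Q=M_U$ used in Ref. [1].
- No gaugino or higgsino is lighter than the top squarks, so the matching coefficients are real.

Corrections of relative order $m_t/M$ are dropped throughout.

The pole masses are properties of the sector containing one heavy particle at rest. Fluctuations with momenta of order $M$ can be integrated out, as in heavy quark effective theory [11]. One writes the squark doublet and singlet as $e^{-iMt}\psi_{L,R}/\sqrt{2M}$, so that the $\psi$ have dimension $3/2$.

An operator of dimension at most four can then contain, besides $\psi^\dagger\psi$, only one derivative or one Higgs field. Gauge and rotational invariance leave

$$
{\cal L}={\cal L}_{\rm SM}+\psi_L^\dagger(iD_0-\delta_L)\psi_L+\psi_R^\dagger(iD_0-\delta_R)\psi_R-\gamma\,(\psi_L^\dagger\widetilde H\psi_R+{\rm h.c.}), \tag{2}
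$$

where $\widetilde H=i\sigma_2H^*$ and $\delta_{L,R}$ are residual masses of order $m_t$ or smaller. I choose $M$ so that $\delta_L+\delta_R=0$ at the matching scale.

The operator $H^\dagger H\psi^\dagger\psi$ has dimension five. A gluino or higgsino degenerate with the squarks would couple to a squark and a quark through an operator of dimension $9/2$. Both are power suppressed. Eq. (2) therefore holds to all orders in the couplings. A Lagrangian of this type has been used for mixed dark matter multiplets [12].

The dimensionful trilinear coupling of the MSSM has become a dimensionless coupling $\gamma$, which runs below $M$. In the $\overline{\rm MS}$ scheme at scale $Q$, define

$$
\xi(Q)\equiv\frac{2\gamma(Q)}{y(Q)}. \tag{3}
$$

The Standard Model couplings run as usual, because a static particle forms no closed loops.

## 3. The Squark Masses at Tree Level

Tree-level matching gives $\gamma=yX_t/2M$, so $\xi=x$. With $\langle H^0\rangle=v/\sqrt2$, the sbottom $\tilde b_L$ has residual energy $\delta_L$. The top-squark energies are the eigenvalues of

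$$
\begin{pmatrix}\delta_L&\gamma v/\sqrt2\\ \gamma v/\sqrt2&\delta_R\end{pmatrix}. \tag{4}
$$

In terms of the three pole masses, let

$$
a=M_{\tilde t_2}-M_{\tilde b_L},\qquad b=M_{\tilde b_L}-M_{\tilde t_1},\qquad \Delta=a+b,\qquad \Omega=\sqrt{ab}. \tag{5}
$$

Evaluating the characteristic polynomial of (4) at $\delta_L$ gives $ab=\gamma^2v^2/2$. Hence

$$
\Omega=\tfrac12m_t|\xi|,\qquad M=\tfrac12(M_{\tilde t_1}+M_{\tilde t_2}). \tag{6}
$$

The mixing angle obeys $\sin^22\theta=4ab/\Delta^2$. The $\tilde t_R$ probabilities in $\tilde t_2$ and $\tilde t_1$ are $a/\Delta$ and $b/\Delta$. The sign of $\xi$ is a separate, discrete input.

Since $\Delta^2=4\Omega^2+(a-b)^2$, one has $2\Omega=\Delta$ for equal soft masses, up to terms of second order in $a-b$. The conventional on-shell parameter is then $|X_t^{\rm OS}|=M\Delta/M_t$, where $M_t$ is the top pole mass.

## 4. Radiative Corrections to the Squark Mass Splitting

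### 4.1 Overview

The on-shell Higgs mass was computed at two loops in Ref. [7]. Calculations that combine fixed-order results with resummation use the one-loop conversion [8]

$$
X_t=X_t^{\rm OS}\left\{1+\kappa\left[8g_3^2+\tfrac32y^2(x^2-1)\right]L\right\}. \tag{7}
$$

The $x$-independent logarithm reflects the running of $m_t$ and is easily summed. The term in $x^2$ is not generated by the RG equations of either the MSSM or the Standard Model.

Bahl, Braathen and Weiglein traced this term to infrared Higgs exchange and computed related logarithms at two loops [9]. They suggested that a soft-collinear theory might sum it, but did not construct one. They later recommended avoiding the on-shell definition of $X_t$ [10].

In the theory (2), this logarithm is an ordinary ultraviolet one. The Lagrangian describes an impurity coupled to a scalar field, a system well studied in condensed matter physics and in the theory of line defects [13–15]. The pure Higgs-exchange and quartic terms below have known counterparts there. The one-loop self-energies are also standard [7,16]. What is new is the use of (2) for this problem, the two-loop running of $\gamma$ in the Standard Model, and the resummed Higgs mass.

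The required accuracy is easily counted. NLL and NNLL terms in $m_h^2$ have the form $\kappa^nL^{n-1}$ and $\kappa^nL^{n-2}$, and the mixing enters eq. (1) at order $\kappa$. Thus NLL requires the one-loop running of $\xi$. NNLL requires its two-loop running, together with one-loop matching at both ends.

### 4.2 Two-Loop Running of the Higgs Coupling

The counterterms can be computed in the symmetric phase, with all masses set to zero and an external residual energy $-w<0$. I work in $d=4-2\epsilon$ and keep the number of doublet components, $N=2$, explicit.

Write the interaction as $\psi^\dagger T_i\psi\,\phi_i$, where $\phi_i$ are the real components of $H$. Then

$$
T_jT_j=\gamma^2\,{\rm diag}(C_L,C_R),\qquad C_L=1,\quad C_R=N,\qquad T_jT_iT_j=0. \tag{8}
$$

The last identity follows from hypercharge conservation. The transitions $R\to L$ and $L\to R$ alternate along the static line, and a Higgs propagator must join two of opposite type. It can therefore enclose only an even number of vertices.

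**Gluons.** The three states have the same color, and $T_i$ does not act on color. A color Wilson line thus factors out of the propagators and the vertex alike, and cancels in the renormalization of $\gamma$. It can be connected to a Higgs line only through a quark loop. With one gluon the color trace vanishes, and with two gluons the diagram has at least three loops. Through two loops, $g_3$ enters only via the Higgs anomalous dimension $\gamma_H$.

**Self-energies.** Along the line, the Euclidean Higgs propagator is $\int_0^\infty dE\,\rho(E)e^{-E|\tau|}$, with

$$
\rho(E)=\frac{4\kappa E}{1-2\epsilon}\left(\frac{Q}{2E}\right)^{2\epsilon}.
$$

Here and below I omit factors $1+{\cal O}(\epsilon^2)$, which do not affect the two-loop poles. In terms of bare couplings, define

$$
u_B=2\kappa\gamma_B^2(Q/2w)^{2\epsilon},\qquad r_B=3\kappa y_B^2(Q/2w)^{2\epsilon}.
$$

Euler's Beta integral gives, for $n=0,1$,

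$$
\gamma_B^2\int_0^\infty\frac{\rho(E)\,dE}{E+w}\left(\frac w{E+w}\right)^{2n\epsilon}=-\frac{u_Bw}{(n+1)\epsilon\,[1-2(n+1)\epsilon]}. \tag{9}
$$

The case $n=0$ is the one-loop self-energy, and $n=1$ gives the nested two-loop diagram. The crossed self-energy vanishes by eq. (8).

A top loop multiplies the Higgs propagator by $-3\kappa y_B^2(Q^2/k^2)^\epsilon/[\epsilon(1-2\epsilon)]$. In position space the propagator then behaves as $\tau^{-2+4\epsilon}$. Its Laplace transform is proportional to $\Gamma(-1+4\epsilon)$ and again gives the $n=1$ value of (9). The Higgs tadpole insertion is scaleless.

The inverse static propagators are therefore $wF_L$ and $wF_R$, where

$$
F_L=1+\frac{C_Lu_B}{\epsilon(1-2\epsilon)}-\frac{C_Lu_B\,(C_Ru_B+r_B)}{2\epsilon^2(1-2\epsilon)(1-4\epsilon)}, \tag{10}
$$

and $F_R$ follows from $L\leftrightarrow R$.

**Vertex.** The one-loop correction vanishes by eq. (8). Two diagrams remain at two loops.

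In the first, there are five vertices on the line. The external Higgs field is at the third, and propagators join the pairs (1,4) and (2,5). The group factor is 1, and the diagram equals

$$
\gamma_B^4\int\frac{\rho(E_1)\rho(E_2)\,dE_1\,dE_2}{(w+E_1)(w+E_1+E_2)^2(w+E_2)}=\frac{u_B^2}{\epsilon}+\text{finite}. \tag{11}
$$

There is no subdivergence. The pole comes from $(2u_B)^2\int^\infty dE\,E^{-1-4\epsilon}$, with $E=E_1+E_2$.

In the second diagram, the external field meets a quartic vertex whose other three legs end on the line. The tensor $\lambda_{ijkl}=\lambda(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$ is symmetric, so the time ordering is irrelevant. Each leg then integrates to the Coulomb potential $\Phi({\bf x})$, which is $1/4\pi|{\bf x}|$ at $d=4$ and scales as $|{\bf x}|^{-1+2\epsilon}$. The correction to $T_i$ is

$$
-\tfrac16\lambda_{ijkl}T_jT_kT_l\int d^{d-1}x\,\Phi^3=-\frac{(N+1)\lambda\gamma^2}{6}\,\frac{\kappa}{4\epsilon}\,T_i+\text{finite}. \tag{12}
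$$

Set $u=2\kappa\gamma^2$ and $r=3\kappa y^2$. The divergent relative correction to the vertex is then

$$
V=\frac1\epsilon\left[u^2-\frac{(N+1)\lambda u}{48}\right].
$$

**The β-function.** Let $Z_H$ be the Higgs field renormalization, and write $\gamma_B^2Z_H=\gamma^2\widetilde Z$. The combination $\gamma_B^2Z_H(1+V)^2/F_LF_R$ must be finite. Hence $\ln\widetilde Z$ is the pole part of $\ln F_LF_R-2V$.

From eq. (10), up to finite two-loop terms,

$$
\ln F_LF_R=\frac{(N+1)u_B}{\epsilon(1-2\epsilon)}-\frac{u^2}{\epsilon^2}\left[\tfrac12(N+1)^2+2\epsilon(N^2+3N+1)\right]-\frac{(N+1)ur}{2\epsilon^2}(1+6\epsilon).
$$

At $2w=Q$, the one-loop counterterms give $u_B=u\{1+[(N+1)u+r]/\epsilon\}$. Substituting,

$$
\ln\widetilde Z=(N+1)u\left[\frac1\epsilon+\frac{(N+1)u+r}{2\epsilon^2}-\frac{2u+r-\lambda/24}{\epsilon}\right]. \tag{13}
$$

The double pole is the one that the RG requires. Each simple pole contributes to $d\ln\gamma/d\ln Q$ with a weight equal to its loop order, so

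$$
\frac{d\ln\gamma}{d\ln Q}=\gamma_H+(N+1)u\left(1-4u-2r+\frac\lambda{12}\right). \tag{14}
$$

For $N=1$ and $y=\lambda=0$, the variable $G=4u$ obeys $d\ln G/d\ln Q=G-G^2$. This is the known two-loop flow of the XY Bose–Kondo model [14].

**Electroweak terms.** These are needed at one loop only. Use Landau gauge, and let $t_L$ and $t_R$ be the generators acting on $\psi_L$ and $\psi_R$. The static self-energies and the exchange across the vertex give $-3\kappa g^2(t_L^2+t_R^2-2t_L\cdot t_R)$. By gauge invariance of the vertex this equals $-3\kappa g^2C_H$, with $C_H$ the Casimir of the Higgs field.

The Higgs anomalous dimension supplies the same amount again. A transverse gauge boson does not couple to the zero-momentum external Higgs line, so there is no further diagram. Summing over both gauge groups gives $-6\kappa(\frac34g^2+\frac14g'^2)$.

With $N=2$ and $\gamma_H$ from Appendix B, the result is

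$$
\boxed{\;\frac{d\ln\gamma}{d\ln Q}=\Gamma+6\kappa\gamma^2\left[1+\frac{\lambda}{12}-6\kappa y^2-8\kappa\gamma^2\right]\;} \tag{15}
$$

$$
\Gamma=\kappa\left(3y^2-\tfrac92g^2-\tfrac32g'^2\right)+\kappa^2\left(20g_3^2y^2-\tfrac{27}4y^4+\tfrac32\lambda^2\right). \tag{16}
$$

### 4.3 Threshold Corrections at the Supersymmetric Scale

The matching at $Q=M$ is given by the hard region [17] of the MSSM squark self-energies, expanded to first order in $v$. From here on, $M_S^2=M_QM_U$ and $x=X_t/M_S$ denote $\overline{\rm DR}{}'$ parameters at $Q=M$. Write

$$
M^2=M_S^2(1+\kappa\chi_M),\qquad \xi(M)=x+\kappa\chi_x. \tag{17}
$$

Appendix A derives $\chi_M$ and $\chi_x$ for general $M_3$, $\mu$ and $m_A$ in the gaugeless limit. Define

$$
y'=y\cot\beta,\qquad \hat Y=(A_t+\mu\tan\beta)/M,\qquad p=\pi/\sqrt3 .
$$

For $M_3=|\mu|=m_A=M$, the coefficients are

$$
\chi_M=\tfrac{32}3g_3^2-3y^2x^2-\tfrac32y'^2\left[1+(2-p)\hat Y^2\right], \tag{18}
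$$

$$
\chi_x=-\tfrac43g_3^2(8+5x-x^2)+3y^2x(x^2-3)+y'^2\left\{x\left[(3-\tfrac74p)\hat Y^2-\tfrac{15}8\right]-3(2-p)\hat Y\right\}. \tag{19}
$$

Neither contains a large logarithm.

### 4.4 Corrections at the Electroweak Scale

Take $v(Q)$ to be the minimum of the Standard Model effective potential, so that tadpoles cancel, and let $m_t(Q)=y(Q)v(Q)/\sqrt2$. Gluon corrections are common to the three states and drop out of $a$ and $b$.

Consider the exchange of a scalar of mass $m$, with an intermediate state lying an energy $w$ below the external one. The real part of the level shift is the squared coupling times

$$
J(w,m)=-{\rm Re}\int\frac{d^{d-1}k}{(2\pi)^{d-1}\,2E_k(E_k-w)} .
$$

After $\overline{\rm MS}$ subtraction,

$$
\begin{aligned}
J(w,m)&=2\kappa\,{\rm Re}\left[w\left(\ln\frac{m^2}{Q^2}-2\right)+2\sqrt{m^2-w^2}\,\arccos\frac{-w}{m}\right],\\
J(w,0)&=2\kappa w\left(\ln\frac{4w^2}{Q^2}-2\right).
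\end{aligned} \tag{20}
$$

In the $(\tilde t_L,\tilde t_R)$ basis, $h$ couples as $\gamma\sigma_1/\sqrt2$ and $G^0$ as $\gamma\sigma_2/\sqrt2$. The charged Goldstone boson joins $\tilde b_L$ to $\tilde t_R$ with strength $\gamma$. The Goldstone bosons are massless in the gaugeless limit. With $s=\sin2\theta$ and $c=\cos2\theta$, the level shifts are

$$
\begin{aligned}
\Sigma_2&=\tfrac12\gamma^2\left[s^2J(0,m_h)+c^2J(\Delta,m_h)+J(\Delta,0)+\tfrac{2a}{\Delta}J(a,0)\right],\\
\Sigma_1&=\tfrac12\gamma^2\left[s^2J(0,m_h)+c^2J(-\Delta,m_h)+J(-\Delta,0)+\tfrac{2b}{\Delta}J(-b,0)\right],\\
\Sigma_b&=\gamma^2\left[\tfrac a\Delta J(-a,0)+\tfrac b\Delta J(b,0)\right].
\end{aligned} \tag{21}
$$

Eq. (6) becomes

$$
2\Omega=m_t(Q)\,|\xi(Q)|\,(1+S),\qquad S=\frac{\Sigma_2-\Sigma_b}{2a}+\frac{\Sigma_b-\Sigma_1}{2b}. \tag{22}
$$

Using $1+c^2=2(a^2+b^2)/\Delta^2$, one finds $dS/d\ln Q=-6\kappa\gamma^2$ for all $a$ and $b$. This cancels the running of $\gamma v$, as it must.

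For equal soft masses, $a=b$, the dependence on $m_h$ drops out and

$$
S=\kappa\gamma^2\left(3\ln\frac{\Delta^2}{Q^2}+4\ln2-6\right). \tag{23}
$$

This vanishes at $Q=2^{2/3}e^{-1}\Delta\simeq0.58\,\Delta$.

## 5. RG-Improvement and Results for the Higgs Mass

The prediction is assembled in three steps.

**Step 1.** Fix $\xi_0=\xi(Q_0)$ from the pole masses by eq. (22), at a scale $Q_0$ of order $m_t$. For equal soft masses and $\Delta\sim m_t$, this is simply

$$
\xi_0=\pm\frac{M_{\tilde t_2}-M_{\tilde t_1}}{m_t(Q_0)},\qquad Q_0=2^{2/3}e^{-1}\,(M_{\tilde t_2}-M_{\tilde t_1}). \tag{24}
$$

**Step 2.** Evolve $\xi$ to $M$. Let $U(Q)=\exp\big(2\int_{Q_0}^Q\Gamma\,d\ln Q'\big)$. By eq. (15), the derivative of $U/\gamma^2$ with respect to $\ln Q$ is $-12\kappa U$ times the square bracket in that equation. Integrating, with $y_0=y(Q_0)$,

$$
\boxed{\;\xi(M)=\xi_0\,\frac{y_0}{y(M)}\left[\frac{U(M)}{1-3\kappa y_0^2\xi_0^2\,I}\right]^{1/2}\;} \tag{25}
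$$

$$
I=\int_{Q_0}^Md\ln Q\;U(Q)\left[1+\frac\lambda{12}-6\kappa y^2-2\kappa y^2\xi^2\right]. \tag{26}
$$

The $\xi^2$ in the integrand multiplies a two-loop term. It may be replaced by its one-loop solution, which is eq. (25) with the bracket in (26) set to 1. The result then involves only integrals of Standard Model couplings.

The scale choice of Refs. [1,2] has an analogue here. Evaluating the integrand at $Q=\sqrt{Q_0M}$ reproduces $I$ up to a relative error of order $(\kappa L)^2$.

**Step 3.** Impose the boundary condition on $\lambda$. In terms of $\overline{\rm DR}{}'$ parameters it is [4,5]

$$
\lambda(M)=\tfrac14(g^2+g'^2)\cos^22\beta+\lambda_{\rm ew}^{(1)}(x)+6\kappa y^4\left[\ln\frac{M_S^2}{M^2}+x^2-\frac{x^4}{12}\right]+\lambda^{(2)}(x).
$$

Here $\lambda^{(1)}_{\rm ew}$ denotes the one-loop threshold terms of Ref. [4] that contain electroweak gauge couplings. The dependence of the $y^4$ term on $M_Q-M_U$ is quadratic and can be dropped. For $M_3=|\mu|=m_A=M$, the two-loop term is [4,5,7]

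$$
\begin{aligned}
\frac{\lambda^{(2)}}{\kappa^2y^4}={}&\tfrac83g_3^2\left(-12x-6x^2+14x^3+\tfrac12x^4-x^5\right)+3y^2\left(9-16x^2+\tfrac{13}2x^4-\tfrac12x^6\right)\\
&+3y'^2\Big[\tfrac52+\pi^2+60K-(1+24K)x^2+\tfrac14x^4-(3+16K)(4x\hat Y+\hat Y^2)\\
&\qquad\quad+(4+16K)x^3\hat Y+(\tfrac{14}3+24K)x^2\hat Y^2-(\tfrac{19}{12}+8K)x^4\hat Y^2\Big],
\end{aligned} \tag{27}
$$

with $K=-0.1953256$. Eliminating $M_S$ and $x$ by eq. (17) gives

$$
\boxed{\;\begin{aligned}\lambda(M)={}&\tfrac14(g^2+g'^2)\cos^22\beta+\lambda^{(1)}_{\rm ew}(\xi)+6\kappa y^4\left(\xi^2-\tfrac1{12}\xi^4\right)\\&+\lambda^{(2)}(\xi)-\kappa^2y^4\left[6\chi_M+(12\xi-2\xi^3)\chi_x\right]\end{aligned}\;} \tag{28}
$$

where $\xi=\xi(M)$, and $\chi_M$ and $\chi_x$ are evaluated at $x=\xi$. The Higgs mass follows from the standard three-loop running of $\lambda$ and its two-loop relation to the pole mass [18].

Eqs. (22), (25) and (28) are the main result. Each matching condition involves a single scale, so all large logarithms reside in the RG evolution. By the counting of section 4.1, they give all NLL terms of $m_h^2$, and all NNLL terms in the gaugeless limit.

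Three comparisons with fixed-order results are available.

1. Expanding eq. (25) to order $\kappa L$ in the gaugeless limit reproduces eq. (7).

2. The two-loop QCD terms of eq. (28) combine to $-16\kappa^2y^4g_3^2(4-6\xi-4\xi^2+\frac34\xi^4)$. This is eq. (5) of Ref. [5].

3. Insert eq. (23) at $Q=M$, with $\hat X=\Delta/m_t$. The highest power of the mixing at order $y^6$ is then
$$3\kappa^2y^6\hat X^6\left[\tfrac12+\ln(\Delta/M)+\tfrac13\ln4\right].$$
This term, and all the terms containing $\hat Y$, agree with the on-shell two-loop result in eq. (20) of Ref. [7].

The new terms begin at three loops. Now let $L=\ln(M/Q_0)$, take all couplings at $Q_0$, and go to the gaugeless limit. Then

$$
\xi(M)=\xi_0\left[1+\kappa c_1L+\kappa^2(c_{22}L^2+c_{21}L)+\cdots\right],
$$

with

$$
\begin{aligned}
c_1&=8g_3^2+\tfrac32y^2(\xi_0^2-1),\\
c_{22}&=-24g_3^4+12g_3^2y^2\xi_0^2+\tfrac98y^4(\xi_0^2-1)(3\xi_0^2+5),\\
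c_{21}&=108g_3^4-16g_3^2y^2+y^4\left(\tfrac{21}4-9\xi_0^2-3\xi_0^4\right)+\lambda y^2(6+2\pi^2\xi_0^2).
\end{aligned} \tag{29}
$$

Here $c_1$ and $c_{21}$ are the one- and two-loop coefficients of $d\ln\xi/d\ln Q$, and $2c_{22}=c_1^2+\kappa^{-1}dc_1/d\ln Q$. Truncating the evolution of $\xi$ at one loop therefore omits

$$
\delta m_h^2=\kappa^3y^4v^2\,(12\xi_0^2-2\xi_0^4)\,(c_{22}L^2+c_{21}L)+{\cal O}(\kappa^4). \tag{30}
$$

## 6. Implications of the Resummation

The size of the effect can be seen with one-loop running in the gaugeless limit. The Standard Model factors are then elementary:

$$
z=\left[1+14\kappa g_{3,0}^2\ln\frac Q{Q_0}\right]^{-1/7},\qquad P=1-\frac{9y_0^2}{2g_{3,0}^2}(1-z),\qquad y^2=\frac{y_0^2z^8}{P},\qquad U=P^{-2/3}. \tag{31}
$$

Take $Q_0=173$ GeV, $y_0^2=0.878$ and $g_{3,0}^2=1.361$. Simpson's rule gives $I=2.54$ for $M=2$ TeV and $I=4.32$ for $M=10$ TeV.

The table compares eq. (25) with its one-loop truncation, $\xi_0(1+\kappa c_1L)$. The shift $\delta\lambda$ is the resulting change in $6\kappa y^4(\xi^2-\xi^4/12)$. The last column uses the linearized running of $\lambda$,

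$$
\delta m_h\simeq\frac{v^2}{2m_h}\,U^{-2}(M)\,e^{-24\kappa\bar\lambda L}\,\delta\lambda ,
$$

with an average value $\bar\lambda=0.2$ and $m_h=125$ GeV. The entries are direct evaluations of these formulae and are meant only to show the size of the correction.

| $M$ (TeV) | $\xi_0$ | $\xi(M)$, truncated | $\xi(M)$, resummed | $10^3\,\delta\lambda$ | $\delta m_h$ (GeV) |
|---|---|---|---|---|---|
| 2 | 1.0 | 1.169 | 1.163 | −0.2 | −0.04 |
| 2 | 2.0 | 2.460 | 2.498 | −0.1 | −0.02 |
| 2 | 2.2 | 2.744 | 2.809 | −2.1 | −0.4 |
| 10 | 1.0 | 1.280 | 1.266 | −0.4 | −0.07 |
| 10 | 2.0 | 2.762 | 2.890 | −4.0 | −0.7 |

The shift is small at moderate mixing. It is also small near $\xi(M)^2=6$, where $m_h$ is stationary. Beyond that point it becomes comparable to the theoretical uncertainty of about 1 GeV usually assigned to $m_h$ [3,5].

The two-loop terms in eq. (26) are a modest correction. In the last row, the factor $(1-3\kappa y_0^2\xi_0^2I)^{-1/2}$ is 1.135 when expanded to one loop and 1.185 when resummed. It falls to about 1.17 when the full bracket of eq. (26) is kept.

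Maximal mixing can now be stated in terms of a measurable splitting. At leading order the condition is $\xi(M)^2=6$, and eq. (25) turns it into

$$
\frac{M_{\tilde t_2}-M_{\tilde t_1}}{m_t(Q_0)}=\left[\frac{y_0^2\,U(M)}{6\,y^2(M)}+3\kappa y_0^2I\right]^{-1/2}. \tag{32}
$$

The right-hand side is 1.97 for $M=2$ TeV and 1.77 for $M=10$ TeV.

The result has three limitations.

- Predictions that take the $\overline{\rm DR}$ value of $X_t$ as input are unchanged.
- N³LL accuracy with pole-mass input would require two-loop matching and the three-loop running of $\gamma$.
- For $m_t\ll|M_Q-M_U|\ll M$, eq. (25) applies down to $Q\sim|M_Q-M_U|$. The logarithms below that scale are not treated here.

For nearly degenerate top squarks, the comparison of their measured masses with $m_h$ can now be made with the same NNLL accuracy as the calculation in terms of running parameters.

## Appendix A. One-Loop Matching to the MSSM

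Let $h_t^2=y^2+y'^2$ and $Y_t=A_t+\mu\tan\beta$. Write $H_u=H\sin\beta+H'\cos\beta$, where $H'$ is the heavy doublet and $\beta$ is defined by $\langle H'\rangle=0$. The relevant scalar interactions are the QCD $D$-term and

$$
h_t^2\left(|\tilde Q\cdot H_u|^2+|H_u|^2|\tilde U|^2+|\tilde Q\tilde U|^2\right)+\left[\tilde U\tilde Q\cdot(yX_tH+y'Y_tH')+{\rm h.c.}\right].
$$

Define $\ell=\ln(M^2/Q^2)$ and the loop functions

$$
\begin{aligned}
A(m^2)&=m^2\left(\ln\frac{m^2}{Q^2}-1\right),\\
B(s;m_1^2,m_2^2)&=-\int_0^1dt\,\ln\frac{tm_1^2+(1-t)m_2^2-t(1-t)s}{Q^2},\\
G(s;m^2)&=(m^2-s)B(s;m^2,0)-A(m^2).
\end{aligned}
$$

Self-energies are defined so that they add to the squared-mass matrix.

**Diagonal terms.** Gluon exchange shifts each eigenvalue $m^2$ by $\frac43\kappa g_3^2m^2[7-3\ln(m^2/Q^2)]$. The Yukawa and trilinear loops have multiplicity 1 for $\tilde Q$ and 2 for $\tilde U$. Excluding the gluon, the average of the two diagonal self-energies is

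$$
\begin{aligned}
\frac{\bar\Sigma(s)}{\kappa}={}&\tfrac43g_3^2\left[2G(s;M_3^2)+A(M^2)\right]+\tfrac32\Big[h_t^2G(s;\mu^2)+h_t^2A(M^2)+y'^2A(m_A^2)\\
&-y^2X_t^2B(s;M^2,0)-y'^2Y_t^2B(s;M^2,m_A^2)\Big].
\end{aligned} \tag{A.1}
$$

**Off-diagonal term.** To first order in $v$,

$$
\begin{aligned}
\frac{\Sigma_{LR}}{\kappa m_t}={}&\left(3h_t^2-\tfrac43g_3^2\right)X_t\ell-\tfrac{16}3g_3^2M_3B(M^2;M_3^2,0)\\
&-3y^2X_tB(M^2;M^2,0)-3y'^2Y_tB(M^2;M^2,m_A^2).
\end{aligned} \tag{A.2}
$$

The first term comes from the $F$- and $D$-term squark loops, and the second from the gluino. The last two come from loops with one trilinear and one quartic vertex. Triangles with three trilinear vertices vanish by eq. (8).

**The infrared pole.** Only one of the required quantities is infrared divergent:

$$
M^2\,\partial_sB(s;M^2,0)\Big|_{s=M^2}=\left(\frac{Q^2}{M^2}\right)^{\epsilon}\int_0^1dt\,(1-t)\,t^{-1-2\epsilon}=-\frac1{2\epsilon}+\frac\ell2-1. \tag{A.3}
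$$

It contributes $3\kappa\gamma^2/\epsilon$ to $\bar\Sigma'\equiv\partial_s\bar\Sigma$. This is exactly the one-loop counterterm in eq. (13), and it is removed by the renormalization of $\gamma$.

**The top mass.** The Standard Model running top mass is $(1+\delta_t)$ times the MSSM one [4], where

$$
\begin{aligned}
\frac{\delta_t}\kappa={}&\tfrac43g_3^2\left[1+2f(M_3^2)-2M_3X_t\int_0^1\frac{t\,dt}{tM^2+(1-t)M_3^2}\right]\\
&+\tfrac32h_t^2f(\mu^2)+\tfrac38y'^2\left(2\ln\frac{m_A^2}{Q^2}-1\right),
\end{aligned} \tag{A.4}
$$

and $f(m^2)=\int_0^1dt\,t\ln\{[tM^2+(1-t)m^2]/Q^2\}$.

**Matching conditions.** The loops of the static theory are scaleless in this expansion. Equating the two inverse propagators near $s=M^2$ therefore gives

$$
M^2=M_S^2+\bar\Sigma(M^2)+\tfrac43\kappa g_3^2M^2(7-3\ell), \tag{A.5}
$$

$$
\xi M(1+\delta_t)=X_t\left[1+\bar\Sigma'(M^2)+\tfrac43\kappa g_3^2(4-3\ell)\right]+\frac{\Sigma_{LR}}{m_t}. \tag{A.6}
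$$

The normalization of the Higgs field cancels in $\xi=2\gamma/y$.

For $Q=M_3=|\mu|=m_A=M$ and $s=M^2$, the loop functions are

$$
\begin{gathered}
A=-M^2,\qquad G=M^2,\qquad G'=-2,\qquad f=0,\\
B(s;M^2,0)=2,\qquad B(s;M^2,M^2)=2-p,\qquad M^2B'(s;M^2,M^2)=\tfrac23p-1 .
\end{gathered}
$$

Also $\delta_t=\kappa[\frac43g_3^2(1-x)-\frac38y'^2]$. Eqs. (A.5) and (A.6) then reduce to eqs. (18) and (19).

## Appendix B. Renormalization Group Equations

The Standard Model functions used above are as follows [18], with $\gamma_H$ in Landau gauge. Electroweak gauge couplings are omitted at two loops.

$$
\gamma_H=\kappa\left(3y^2-\tfrac94g^2-\tfrac34g'^2\right)+\kappa^2\left(20g_3^2y^2-\tfrac{27}4y^4+\tfrac32\lambda^2\right),
$$

$$
\begin{aligned}
\frac{d\ln y}{d\ln Q}={}&\kappa\left(\tfrac92y^2-8g_3^2-\tfrac94g^2-\tfrac{17}{12}g'^2\right)\\
&+\kappa^2\left(-12y^4+36g_3^2y^2-108g_3^4-6\lambda y^2+\tfrac32\lambda^2\right).
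\end{aligned}
$$

At one loop in the gaugeless limit,

$$
\frac{d\ln g_3^2}{d\ln Q}=-14\kappa g_3^2,\qquad \frac{d\lambda}{d\ln Q}=12\kappa(\lambda^2+\lambda y^2-y^4).
$$

Subtracting the equation for $y$ from eq. (15) gives

$$
\frac{d\ln\xi}{d\ln Q}=\kappa\left[c_1-\tfrac94g^2-\tfrac1{12}g'^2\right]+\kappa^2c_{21},
$$

where $c_1$ and $c_{21}$ are those of eq. (29), evaluated with the running couplings and with $\xi_0\to\xi(Q)$.
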